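\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,enumerate,geometry,parskip}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zp}{\mathbf{0}'}
\newcommand{\lcep}{$\zp$-left-c.e.\ }
\newcommand{\rcep}{$\zp$-right-c.e.\ }
\newcommand{\dcep}{$\zp$-d.c.e.\ }
\newcommand{\ml}{Martin-L\"of }

\title{The probabilities of an arbitrary property of the output\\ from a random oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of a Borel class of binary streams is the set of probabilities with which universal oracle machines, run on a random oracle, print a member of the class. Barmpalias, Cenzer and Porter showed that the spectrum of the computable streams consists of all reals in $(0,1)$ that are d.c.e.\ relative to the halting problem. We characterize the spectra of all Borel classes: apart from $\{0\}$, they are exactly the nonempty countable subsets of $(0,1)$ with four simple closure properties. We then list the spectra that consist of d.c.e.\ reals relative to the halting problem. Besides $\{0\}$ and the spectrum of the computable streams there is exactly one two-parameter family, cut out by linear inequalities between a real and its derivative in the sense of Miller. In particular, there is a $\Pi^0_2$ property whose universal probabilities are all 2-random and right-c.e.\ relative to the halting problem, but do not exhaust such reals.
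\end{abstract}

\section{Introduction}
Run a universal oracle machine and answer its queries by tossing a fair coin. Chaitin \cite{Chaitin} showed that the probability of halting is \ml random, and by \cite{CHKW,KS} the numbers obtained as the universal machine varies are exactly the random left-c.e.\ reals in $(0,1)$. One can ask for a similar characterization for any property of an infinite computation. Barmpalias, Cenzer and Porter \cite{BCP} obtained one for the property that the output is infinite and computable, and found that every difference of \lcep reals in $(0,1)$ occurs. In this article we treat all Borel properties of an infinite output at once.

{\bf The machine model.} As in \cite{BCP}, a \emph{machine} is an oracle Turing machine $M$ that prints bits on a one-way output tape. On oracle $X$ it eventually produces a string or a stream (an infinite binary sequence), denoted by $M(X)$. For a Borel class $\CC\subseteq 2^\omega$ of streams let
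\[
P_M(\CC)=\mu\{X : M(X)\in\CC\},\qquad
\Spec(\CC)=\{P_U(\CC): U\text{ is universal}\},
\]
where $\mu$ is the uniform measure. We call $\Spec(\CC)$ the \emph{spectrum} of $\CC$. The class $\CC$ is \emph{negligible} if $P_M(\CC)=0$ for all $M$, in which case its spectrum is $\{0\}$.

Let $\DD$ be the field of \dcep reals, that is, the differences of \lcep reals. The main theorem of \cite{BCP} says that the spectrum of the computable streams is $\DD\cap(0,1)$. Our main result describes every spectrum.

\begin{thm}[Main result]\label{thm:main}
A set $S$ of reals is the spectrum of a non-negligible Borel class if and only if it is a nonempty countable subset of $(0,1)$ such that, for all $x,y\in S$:
\begin{enumerate}[\hspace{0.3cm}\rm(S1)]
\item $tx+(1-t)y\in S$ for every rational $t\in(0,1)$;
\item $x=ty+(1-t)z$ for some $z\in S$ and some rational $t\in(0,1)$;
\item $qx\in S$ for every \rcep real $q\in(0,1)$;
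\item for every $\varepsilon>0$ we have $x=(1-t)x_0+tx_1$ for some rational $t\in(0,1)$ and some $x_0,x_1\in S$ with $x_0<\varepsilon$ and $x_1>1-\varepsilon$.
\end{enumerate}
\end{thm}

The first three conditions reflect operations on machines, and the fourth reflects the Lebesgue density theorem. The substance of the theorem is that there are no further constraints. A single class can be made to respect $S$ for all machines simultaneously.

Inside $\DD$ the four conditions can be solved explicitly. Let $\partial:\DD\to\mathbb{R}$ be Miller's derivation, relativized to $\zp$ (see Section \ref{sec:back}). For reals $a\geq0$ and $b$ define
\[
S_{a,b}=\{\gamma\in\DD\cap(0,1)\ :\ \partial\gamma<a(1-\gamma)+b\gamma\}.
\]

\begin{thm}[The \dcep spectra]\label{thm:dce}
The spectra that are contained in $\DD$ are exactly $\{0\}$, $\DD\cap(0,1)$, and the sets $S_{a,b}$, where $a\geq 0$ and $b$ are arbitrary reals. Distinct pairs $(a,b)$ give distinct spectra.
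\end{thm}

The set $S_{0,0}$ consists of the 2-random \rcep reals in $(0,1)$, and is known to be the spectrum of $2^\omega$ \cite{BCP2}. So the spectra of totality and of computability are two among continuum many spectra inside $\DD$. We also obtain the exact range of validity of the characterization in \cite{BCP}.

\begin{coro}\label{coro:full}
$\Spec(\CC)=\DD\cap(0,1)$ if and only if $P_M(\CC)\in\DD$ for all machines $M$ and the numbers $\partial P_M(\CC)$ are unbounded above.
\end{coro}

In Section \ref{sec:natural} we verify this criterion for a wide family of properties. It includes being computable, primitive recursive, computable but not primitive recursive, and \ml random. In the other direction, the new spectra of Theorem \ref{thm:dce} appear at the same arithmetical level as totality.

\begin{thm}\label{thm:pi2}
For every \rcep real $\pi\in(0,1)$ there is a $\Pi^0_2$ class whose spectrum is
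\[
S_{0,\,\partial\pi/\pi}=\{\gamma\in(0,1)\ :\ \gamma/\pi\text{ is 2-random and \rcep}\!\}.
\]
\end{thm}

If $\pi$ is 2-random, then every universal probability of this class is a 2-random \rcep real, yet none is equal to $\pi$.

\begin{rem}[Spectra outside $\DD$]
If $W\neq\{0\}$ is a countable $\DD$-linear subspace of $\mathbb{R}$, then $W\cap(0,1)$ satisfies (S1)--(S4). For (S4), take $x_0,x_1$ to be rational multiples of $x$. So every countable subset of $(0,1)$ is contained in a spectrum, and the arithmetical reals in $(0,1)$ form a spectrum.
\end{rem}

\subsection{Overview of this article}
Section \ref{sec:back} states the facts that we quote, and Section \ref{sec:prev} relates our results to earlier work. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section \ref{sec:appl} we apply it to prove Theorem \ref{thm:dce}, Corollary \ref{coro:full} and Theorem \ref{thm:pi2}, and we recover the theorem of \cite{BCP} as a special case.

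\subsection{Background, notation and terminology}\label{sec:back}
We follow \cite{DH} for algorithmic randomness. A real is 2-random if its fractional part is \ml random relative to $\zp$. It is \lcep if it is the limit of a $\zp$-computable increasing sequence of rationals, and \rcep if it is the limit of a decreasing one. We write $\ast$ for concatenation, $[\sigma]$ for the cylinder of streams extending $\sigma$, and $[A]$ for the union of the cylinders $[\sigma]$, $\sigma\in A$.

Fix an effective list $(M_e)$ of all machines. A machine $U$ is \emph{universal} if there is a computable map $e\mapsto\sigma_e$ with prefix-free range such that $U(\sigma_e\ast X)=M_e(X)$ for all $e$ and $X$. We use the following standard facts.
\begin{itemize}
\item The measure of a $\Pi^0_2$ class is \rcep\!. Conversely, if $q\in(0,1)$ is \rcep then $\{X:0.X\leq q\}$ is a $\Pi^0_2$ class of measure $q$.
\item If $\CC$ is $\Pi^0_2$ then so is $\{X:M(X)\in\CC\}$. Hence $P_M(\CC)$ is \rcep\!.
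\item If $P_M(\{Y\})>0$ then $Y$ is computable \cite{dLMSS}.
\end{itemize}

The set $\DD$ is a field \cite{AWZ}. Fix a 2-random \lcep real $\Omega'\in(0,1)$ and a $\zp$-computable increasing approximation $(\Omega'_s)$ to it. If $\gamma=\alpha-\beta$, where $\alpha,\beta$ have $\zp$-computable increasing approximations $(\alpha_s),(\beta_s)$, let
\[
\partial\gamma=\lim_s\frac{\gamma-(\alpha_s-\beta_s)}{\Omega'-\Omega'_s}.
\]
We use the following results of Barmpalias and Lewis-Pye \cite{BLP} and Miller \cite{Miller}, relativized to $\zp$.
\begin{enumerate}[\hspace{0.3cm}(D1)]
\item The limit exists and depends only on $\gamma$. The map $\partial$ is $\mathbb{Q}$-linear and $\partial(\gamma\delta)=\gamma\,\partial\delta+\delta\,\partial\gamma$.
\item $\partial\gamma<0$ if and only if $\gamma$ is 2-random and \rcep\!. Moreover $\partial\gamma\leq0$ for every \rcep real $\gamma$, and $\partial\gamma=0$ for every $\zp$-computable $\gamma$.
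\end{enumerate}
For $\gamma\in\DD$ put
\[
\|\gamma\|=|\gamma|+|\partial\gamma|.
\]
By (D1) this norm is subadditive and submultiplicative. Since $\partial\Omega'=1$, the points $(\gamma,\partial\gamma)$ with $\gamma\in\mathbb{Q}+\mathbb{Q}\,\Omega'$ are dense in the plane.

\section{Previous work on universal probabilities}\label{sec:prev}
Earlier characterizations deal with one property at a time. Typically one embeds a complete set of the appropriate arithmetical level into the computation, and concludes that the universal probabilities are the maximally random reals of that level. See Becher and Grigorieff \cite{BG} for this method of proving randomness, and \cite{BCP2} for a series of exact characterizations. The computable outputs of \cite{BCP} do not follow this pattern, and Barmpalias \cite[Section 6.2]{Bsurvey} discusses them as an obstacle to a general theorem. Theorem \ref{thm:pi2} exhibits a different failure of the pattern: all the probabilities are maximally random, but the converse half of the characterization is false.

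For a \emph{fixed} universal prefix-free machine, Becher, Figueira, Grigorieff and Miller \cite{BFGM} constructed a set of finite outputs whose probability is rational. Theorem \ref{thm:main} also requires a class with prescribed probabilities, but now the prescription concerns all machines.

We borrow several ideas. Reserving a small cylinder for a universal machine goes back to \cite{CHKW}, and is combined with the results of \cite{BLP} in \cite{BCP}. Printing random bits in order to leave a countable class is from \cite[Section 3.2]{BCP}. The random rounding in Lemma \ref{lem:split} is the familiar probabilistic route to approximate forms of Lyapunov's convexity theorem \cite{Lyapunov}. Forbidding randomly chosen strings in order to defeat probabilistic machines, as in Section \ref{sec:pi2}, also appears in Rumyantsev \cite{Rum}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
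Section \ref{sec:nec} shows that the conditions are necessary. For the converse we approximate the characteristic function of the required class by step functions with values in $S$. We push these values towards $0$ and $1$, while freezing the integral with respect to one more machine at each stage. Section \ref{sec:repair} shows how to keep finitely many integrals exactly fixed, Section \ref{sec:moves} gives the two moves of the construction, and Section \ref{sec:constr} assembles them.

\subsection{Every spectrum satisfies the four conditions}\label{sec:nec}
In the following lemma the equalities hold between measures on $2^\omega$.

\begin{lem}\label{lem:mach}
Let $M,N$ be machines.
\begin{enumerate}[\rm(a)]
\item For each rational $t\in(0,1)$ there is a machine $V$ with $P_V=tP_M+(1-t)P_N$, which is universal if $M$ is.
\item For each \rcep real $q\in(0,1)$ there is a machine $V$ with $P_V=qP_M$, which is universal if $M$ is.
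\item If $U$ is universal, then $P_U=tP_M+(1-t)P_V$ for some rational $t\in(0,1)$ and some machine $V$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The machine $V$ reads its oracle until the dyadic interval given by the bits read so far lies in $[0,t]$ or in $[t,1]$. This happens almost surely. It then runs $M$ or $N$, respectively, on the rest of the oracle. If $k$ is least with $2^{-k}\leq t$ then $V(0^k\ast X)=M(X)$, so $V$ inherits universality from $M$.

(b) Take a $\Pi^0_2$ class $\bigcap_k O_k$ of measure $q$, where the $O_k$ are uniformly $\Sigma^0_1$. On oracle $X\oplus Y$, print the $n$th bit of $M(Y)$ only after seeing that $X\in O_k$ for all $k\leq n$. This gives $qP_M$. To preserve universality, write $q=t+(1-t)q'$ with a rational $t\in(0,q)$, and use (a) to mix $M$ with a machine for $q'P_M$.

(c) Let $U_\sigma(X)=U(\sigma\ast X)$. For each $n$, the measure $P_U$ is the average of the $P_{U_\sigma}$ with $|\sigma|=n$. For a suitable $n\geq1$, one of these machines has the same outputs as $M$. Combine the others using (a).
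\end{proof}

\begin{lem}\label{lem:nec}
If $\CC$ is not negligible, then $\Spec(\CC)$ is a nonempty countable subset of $(0,1)$ satisfying {\rm(S1)--(S4)}.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:mach}(c) to a machine with $P_M(\CC)>0$ and to a machine that prints nothing. This shows that $\Spec(\CC)\subseteq(0,1)$. Conditions (S1) and (S3) follow from parts (a) and (b).

Let $x=P_U(\CC)$ with $U$ universal, and let $y\in\Spec(\CC)$. By (c), $x=ty+(1-t)p$ where $p=P_V(\CC)$ for some machine $V$. By (a), the number $z=(x+(1-t)p)/(2-t)$ is in the spectrum, and $x=\frac t2y+(1-\frac t2)z$. This proves (S2).

For (S4) let $p_\sigma=P_{U_\sigma}(\CC)$. By the Lebesgue density theorem, for almost every $X$ the sequence $p_{X\upharpoonright n}$ tends to $1$ if $U(X)\in\CC$ and to $0$ otherwise. Let $t_n$ be the proportion of strings of length $n$ with $p_\sigma\geq1/2$. Let $y_1^n$ be the average of these $p_\sigma$, and $y_0^n$ the average of the others. By bounded convergence, $t_n\to x$, $y_0^n\to0$ and $y_1^n\to1$. Moreover $x=(1-t_n)y^n_0+t_ny^n_1$. Take $n$ large and a small rational $s>0$, and put $x_i=sx+(1-s)y_i^n$. These numbers are in the spectrum by (a), and they witness (S4) with $t=t_n$.
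\end{proof}

\subsection{Correcting finitely many integrals}\label{sec:repair}
For the rest of Section \ref{sec:proof} fix a nonempty countable set $S\subseteq(0,1)$ satisfying (S1)--(S4). We first show that $S$ tolerates small perturbations.

\begin{lem}\label{lem:open}
For each finite $\Gamma\subseteq S$ there is $\theta>0$ such that $x+\sum_{y\in\Gamma}c_y y\in S$ whenever $x\in\Gamma$ and the $c_y\in\DD$ satisfy $\|c_y\|<\theta$.
\end{lem}
\begin{proof}
Let $q=1-\Omega'$ and $x,y\in\Gamma$. By (S3) and (S2), $x=tqy+(1-t)z$ for some $z\in S$ and some rational $t\in(0,1)$. Thus
\[
x+cy=t\,(q+c/t)\,y+(1-t)z.
\]
If $\|c\|$ is small then $q+c/t$ lies in $(0,1)$ and has negative derivative, so it is \rcep by (D2). Hence $x+cy\in S$ by (S3) and (S1). Finally, $x+\sum_y c_yy$ is the average of the numbers $x+|\Gamma|c_yy$ over $y\in\Gamma$, so (S1) applies once more.
\end{proof}

Fix a $\Pi^0_1$ class $R$ of positive measure with no computable member, for instance one consisting of \ml random streams. We will build $\CC$ inside $R$. For each machine $M$ define
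\[
\nu_M(B)=P_M(B\cap R),\qquad\text{and let}\qquad m=\sum_e2^{-e-1}\nu_{M_e}.
\]
These measures have no atoms and have mass at most $1$. Each $\nu_M$ is bounded by a constant multiple of $m$.

Let $\nu=\nu_M$. For clopen $A$ the real $\nu(A)$ is \rcep\!, so $\|\nu(A)\|=\nu(A)-\partial\nu(A)$. This is a nonnegative additive function of $A$. By compactness it extends to a finite Borel measure, which we denote by $\nu^+$. The measure $\nu^+$ may have atoms.

A \emph{step function} is a real function on $2^\omega$ that is constant on each cylinder of some fixed length. We write $\nu(\varphi)$ for $\int\varphi\,d\nu$. A \emph{list} is a finite nonempty set of measures of the form $\nu_M$. Two step functions are \emph{$L$-equivalent} if they have the same integral with respect to every member of the list $L$.

\begin{lem}[Repair]\label{lem:repair}
For each list $L$ there is a clopen set $G$ with $\mu(R\setminus G)>0$ such that, for every finite $\Gamma\subseteq S$ and every $\varepsilon>0$, there is $\eta>0$ with the following property. Suppose that $\varphi,\psi$ are $\Gamma$-valued step functions and
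\[
\psi-\varphi=\sum_{y\in\Gamma}y\,\xi_y,
\]
where the $\xi_y$ are rational-valued step functions with $\|\nu(\xi_y)\|<\eta$ for all $\nu\in L$. Then there is an $S$-valued step function $\psi'$, $L$-equivalent to $\varphi$, such that $\psi'=\psi$ outside $G$ and $|\psi'-\psi|<\varepsilon$ everywhere.
\end{lem}
\begin{proof}
Let $L=\{\nu_1,\dots,\nu_k\}$ and $v_\sigma=(\nu_i([\sigma]))_{i\leq k}\in\DD^k$. Let $V_n$ be the $\DD$-linear span of the $v_\sigma$ with $|\sigma|=n$. Since $v_\sigma=v_{\sigma0}+v_{\sigma1}$, the spaces $V_n$ increase, so they are eventually equal to one space $V$. Choose $n$ with $V_n=V$ and $k2^{-n}<\mu(R)$. Choose strings $\tau_1,\dots,\tau_d$ of length $n$ such that the $v_{\tau_j}$ form a basis of $V$, and let $G=\bigcup_j[\tau_j]$. Since $d\leq k$ we have $\mu(R\setminus G)>0$.

If $\xi$ is a rational-valued step function, then the vector $(\nu_i(\xi))_{i\leq k}$ lies in $V$, so it equals $\sum_jc_jv_{\tau_j}$ for unique $c_j\in\DD$. Put $\xi^*=\sum_jc_j\one_{[\tau_j]}$. Then $\xi^*$ is $L$-equivalent to $\xi$ and vanishes outside $G$. The $c_j$ are obtained from the vector by applying a fixed matrix over $\DD$. By submultiplicativity there is a constant $K$, independent of $\xi$, such that
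\[
\|c_j\|\leq K\max_i\|\nu_i(\xi)\|.
\]
Now let $\psi'=\psi-\sum_{y}y\,\xi_y^*$. It is $L$-equivalent to $\varphi$ and agrees with $\psi$ outside $G$. If $K\eta$ is smaller than both $\varepsilon/|\Gamma|$ and the number $\theta$ of Lemma \ref{lem:open}, then $|\psi'-\psi|<\varepsilon$ and $\psi'$ is $S$-valued.
\end{proof}

\subsection{Planting a value and splitting the values}\label{sec:moves}
The first move will ensure that every member of $S$ is attained.

\begin{lem}[Planting]\label{lem:plant}
Let $L$ be a list, $\varphi$ an $S$-valued step function, $z\in S$ and $\varepsilon>0$. There are a string $\tau$ and an $S$-valued step function $\varphi'$, $L$-equivalent to $\varphi$, such that
\[
\varphi'=z\text{ on }[\tau],\qquad 2^{|\tau|}\mu(R\cap[\tau])>1-\varepsilon,\qquad \int|\varphi'-\varphi|\,dm<\varepsilon.
\]
\end{lem}
\begin{proof}
Let $\Gamma$ consist of $z$ and the values of $\varphi$. Take $G$ and $\eta$ from Lemma \ref{lem:repair} for $L$, $\Gamma$ and $\varepsilon/2$. Since $R\setminus G$ has positive measure, it contains a density point $Y$ of $R$ that is not an atom of any $\nu^+$, $\nu\in L$. Take a prefix $\tau$ of $Y$ so long that:
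\begin{itemize}
\item $[\tau]$ is disjoint from $G$, and $\varphi$ has a constant value $x$ on $[\tau]$;
\item $2^{|\tau|}\mu(R\cap[\tau])>1-\varepsilon$ and $m([\tau])<\varepsilon/2$;
\item $\|\nu([\tau])\|=\nu^+([\tau])<\eta$ for all $\nu\in L$.
\end{itemize}
Let $\psi=\varphi+z\one_{[\tau]}-x\one_{[\tau]}$. Lemma \ref{lem:repair} applies to $\varphi$ and $\psi$, and the function it provides is the required $\varphi'$.
\end{proof}

The second move brings a function close to a characteristic function. Put
\[
H(\varphi)=\int\min(\varphi,1-\varphi)\,dm.
\]

\begin{lem}[Splitting]\label{lem:split}
Let $L$ be a list, $\varphi$ an $S$-valued step function and $\varepsilon\in(0,1)$. There is an $S$-valued step function $\varphi'$, $L$-equivalent to $\varphi$, such that
\[
H(\varphi')<\varepsilon\qquad\text{and}\qquad\int|\varphi'-\varphi|\,dm\leq4H(\varphi)+\varepsilon.
\]
\end{lem}
\begin{proof}
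For each value $x$ of $\varphi$, use (S4) to write $x=(1-t_x)x_0+t_xx_1$ with $x_0<\varepsilon/3$ and $x_1>1-\varepsilon/3$. Let $\Gamma$ be the finite set of all these $x,x_0,x_1$. Take $\eta$ from Lemma \ref{lem:repair} for $L$, $\Gamma$ and $\varepsilon/3$. Let $w=\sum_{\nu\in L}\nu^+$, and fix $\kappa>0$ with
\begin{equation}\label{eq:kappa}
8\,|L|\,|\Gamma|\,\kappa\, w(2^\omega)/\eta^2<1/2.
\end{equation}
Call a cylinder of length $n$ \emph{heavy} if its $w$-measure exceeds $\kappa$, and \emph{light} otherwise. There are at most $w(2^\omega)/\kappa$ heavy cylinders, whatever $n$ is. As $m$ has no atoms, we can fix $n$ so large that their union has $m$-measure less than $\varepsilon/3$ and $\varphi$ is constant on each cylinder of length $n$.

Define a random step function $\psi$ as follows. On the heavy cylinders let $\psi=\varphi$. On a light cylinder $[\sigma]$ where $\varphi=x$, let $\psi=x_1$ with probability $t_x$ and $\psi=x_0$ otherwise, independently for different $\sigma$. For every outcome, $H(\psi)<2\varepsilon/3$.

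On such a light cylinder, $\psi-\varphi=(x_1-x_0)\zeta_\sigma$, where $\zeta_\sigma$ is $1-t_x$ with probability $t_x$ and $-t_x$ otherwise. Set $\xi_{x_1}=\zeta_\sigma$ and $\xi_{x_0}=-\zeta_\sigma$ on $[\sigma]$, and let the other $\xi_y$ vanish there. On heavy cylinders let all $\xi_y$ vanish. Then $\psi-\varphi=\sum_yy\,\xi_y$. For each $y$, the values $\xi_y(\sigma)$ on the light cylinders are independent, rational, bounded by $1$ in absolute value, and of mean zero. For $\nu\in L$ we have
\[
\nu(\xi_y)=\sum_{\sigma\text{ light}}\xi_y(\sigma)\,\nu([\sigma]),\qquad
\partial\nu(\xi_y)=\sum_{\sigma\text{ light}}\xi_y(\sigma)\,\partial\nu([\sigma]).
\]
Each of these sums has mean zero and variance at most $\sum_{\sigma\text{ light}}w([\sigma])^2\leq\kappa\, w(2^\omega)$. By Chebyshev's inequality and \eqref{eq:kappa}, with probability greater than $1/2$ all $2|L||\Gamma|$ sums have absolute value less than $\eta/2$. In that case $\|\nu(\xi_y)\|<\eta$ for all $\nu$ and $y$.

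On a light cylinder where $\varphi=x$, the expected value of $|\psi-\varphi|$ is
\[
2t_x(x_1-x)=2(1-t_x)(x-x_0)\leq2\min(x,1-x).
\]
By Markov's inequality, $\int|\psi-\varphi|\,dm\leq4H(\varphi)$ with probability at least $1/2$. So some outcome $\psi$ has both properties. Let $\varphi'$ be the function obtained from it by Lemma \ref{lem:repair}. Since $|\varphi'-\psi|<\varepsilon/3$, both required bounds hold.
\end{proof}

\subsection{A Borel class with spectrum \texorpdfstring{$S$}{S}}\label{sec:constr}
Let $z_0,z_1,\dots$ enumerate $S$, with each member listed infinitely often. We define $S$-valued step functions $\varphi_n$ with $H(\varphi_n)\leq2^{-n}$, and increasing lists $L_n$ with $\nu_{M_n}\in L_n$. Start with the constant function $\varphi_0=z_0$ and $L_0=\{\nu_{M_0}\}$. Given $\varphi_n$ and $L_n$, proceed as follows.
\begin{enumerate}[(1)]
\item Apply Lemma \ref{lem:plant} to $L_n$, $\varphi_n$, $z_n$ and $2^{-n}$, obtaining a string $\tau_n$ and a function $\psi_n$. Let $N_n$ be the machine with $N_n(X)=\tau_n\ast X$, and put $\rho_n=2^{|\tau_n|}\mu(R\cap[\tau_n])$.
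\item Apply Lemma \ref{lem:split} to $L_n\cup\{\nu_{N_n}\}$, $\psi_n$ and $2^{-n-1}$, obtaining $\varphi_{n+1}$.
\item Let $L_{n+1}=L_n\cup\{\nu_{N_n},\nu_{M_{n+1}}\}$.
\end{enumerate}
We have $H(\psi_n)\leq2^{-n+1}$, and therefore $\int|\varphi_{n+1}-\varphi_n|\,dm\leq10\cdot2^{-n}$. So $(\varphi_n)$ converges in $L^1(m)$. Since $H(\varphi_n)\to0$, the limit is the characteristic function of a Borel class $\CC$. We may take $\CC\subseteq R$, because $m$ is concentrated on $R$.

Each $\nu_M$ is bounded by a multiple of $m$, so $P_M(\CC)=\nu_M(\CC)=\lim_k\nu_M(\varphi_k)$. Once a measure is on the list, its integral never changes. Consequently
\begin{equation}\label{eq:values}
P_{M_e}(\CC)=\nu_{M_e}(\varphi_e)\qquad\text{and}\qquad P_{N_n}(\CC)=\nu_{N_n}(\psi_n)=\rho_nz_n.
\end{equation}

\begin{lem}
$\Spec(\CC)=S$.
\end{lem}
\begin{proof}
Let $U$ be universal. By \eqref{eq:values}, $P_U(\CC)$ is a finite sum $\sum_iw_ix_i$. Here $x_i\in S$, the $w_i$ are the nonzero $\nu_U$-measures of the cylinders of some length, and $\sum_iw_i=P_U(R)$. In particular the $w_i$ are \rcep\!. The class $R$ is not negligible, so $0<\sum_i w_i<1$ by Lemma \ref{lem:nec}. Choose rationals $t_i>w_i$ with sum $1$. Then
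\[
P_U(\CC)=\sum_it_i\,\frac{w_i}{t_i}\,x_i\in S
\]
by (S3) and (S1).

Conversely, let $x\in S$ and fix a universal $U$. Since $P_U(\CC)\in S$, condition (S2) gives $x=tP_U(\CC)+(1-t)z$ with $z\in S$ and a rational $t\in(0,1)$. By Lemma \ref{lem:mach}(a), it suffices to find any machine $V$ with $P_V(\CC)=z$.

Applying (S2) to $z$ and $z/2$ shows that $z=rz'$ for some $z'\in S$ and some rational $r\in(0,1)$. Since $\rho_n>1-2^{-n}$, there is $n$ with $z_n=z'$ and $\rho_n>r$. The measure of a $\Pi^0_1$ class is $\zp$-computable, so $r/\rho_n$ is a $\zp$-computable real in $(0,1)$. By \eqref{eq:values} we have $z=(r/\rho_n)P_{N_n}(\CC)$, and Lemma \ref{lem:mach}(b) provides $V$.
\end{proof}

Together with Lemma \ref{lem:nec}, this completes the proof of Theorem \ref{thm:main}.

\section{Applications of the characterization}\label{sec:appl}

\subsection{The spectra that consist of \texorpdfstring{\dcep}{0'-d.c.e. }reals}
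\begin{proof}[Proof of Theorem \ref{thm:dce}]
Let $S\subseteq\DD$ be the spectrum of a non-negligible class, so that (S1)--(S4) hold. Let $K\subseteq[0,1]\times\mathbb{R}$ be the closure of $\{(x,\partial x):x\in S\}$. It is convex by (S1). We claim that
\begin{equation}\label{eq:interior}
S=\{\gamma\in\DD:(\gamma,\partial\gamma)\text{ is an interior point of }K\}.
\end{equation}
If $\gamma\in S$, then Lemma \ref{lem:open} with $\Gamma=\{\gamma\}$ shows that $\gamma+\delta=\gamma+(\delta/\gamma)\gamma\in S$ for all $\delta\in\DD$ of sufficiently small norm. The points $(\delta,\partial\delta)$ are dense in the plane, so $K$ contains a neighbourhood of $(\gamma,\partial\gamma)$.

Conversely, suppose that $(\gamma,\partial\gamma)$ is interior to $K$. Then $\gamma>0$, and the open set $\{(u,v):u>\gamma,\ v/u>\partial\gamma/\gamma\}$ meets $K$. So there is $x\in S$ with $x>\gamma$ and $\partial x/x>\partial\gamma/\gamma$. The real $q=\gamma/x$ lies in $(0,1)$, and
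\[
\partial q/q=\partial\gamma/\gamma-\partial x/x<0.
\]
Hence $q$ is \rcep\!, and $\gamma=qx\in S$ by (S3). This proves \eqref{eq:interior}.

It remains to identify $K$. There are reals $q\in\DD\cap(0,1)$ with $\partial q$ negative and arbitrarily large in absolute value. So $K$ is unbounded below by (S3). Being a closed convex subset of a vertical strip, $K$ therefore contains the downward ray from each of its points. By (S4), the set $S$ accumulates at both $0$ and $1$.

If $K$ is also unbounded above, then it contains the upward rays as well. Thus $K=[0,1]\times\mathbb{R}$ and $S=\DD\cap(0,1)$.

Otherwise $K$ is bounded above. Define
\[
a=\limsup_{x\in S,\ x\to0}\partial x,\qquad b=\limsup_{x\in S,\ x\to1}\partial x.
\]
Both are less than $+\infty$, and $a\geq0$ because $S$ contains arbitrarily small rational multiples of each of its members. Fix $x\in S$ and let $\varepsilon\to0$ in (S4). Then $t\to x$ and $\partial x=(1-t)\partial x_0+t\,\partial x_1$. It follows that $b$ is finite and $\partial x\leq a(1-x)+bx$. On the other hand, $K$ contains $(0,a)$ and $(1,b)$. Hence
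\[
K=\{(u,v):0\leq u\leq1,\ v\leq a(1-u)+bu\},
\]
and $S=S_{a,b}$ by \eqref{eq:interior}.

For the converse, fix $a\geq0$ and $b$. By density, $S_{a,b}$ is nonempty and determines the pair $(a,b)$. Conditions (S1) and (S2) hold because $S_{a,b}$ is defined by an open convex region of the plane. For (S3), if $q\in(0,1)$ is \rcep and $x\in S_{a,b}$, then
\[
\partial(qx)\leq q\,\partial x<qa+(b-a)qx\leq a(1-qx)+bqx.
\]
For (S4), choose rationals $r_0<0<r_1$ with $x+r_0\in(0,\varepsilon)$ and $x+r_1\in(1-\varepsilon,1)$, where we may assume $\varepsilon<1$. The points $(x,\partial x)+r_i(1,b-a)$ lie in the open region. So if $\delta\in\DD$ has $(\delta,\partial\delta)$ close enough to $(1,b-a)$, then the reals $x_i=x+r_i\delta$ belong to $S_{a,b}$ and satisfy the required bounds. They witness (S4) with $t=-r_0/(r_1-r_0)$.

The set $\DD\cap(0,1)$ satisfies the conditions in the same way, with $\delta=1$. By Theorem \ref{thm:main} all these sets are spectra, and $\{0\}$ is the spectrum of the empty class.
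\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:full}]
Fix a universal $U$. For every machine $M$, the number $\frac12(P_U(\CC)+P_M(\CC))$ is in the spectrum. So $\Spec(\CC)\subseteq\DD$ if and only if all $P_M(\CC)$ are in $\DD$. In that case $\partial$ is bounded above on the spectrum if and only if the numbers $\partial P_M(\CC)$ are bounded above. Among the sets in Theorem \ref{thm:dce}, only $\DD\cap(0,1)$ has unbounded derivatives from above.
\end{proof}

\subsection{Properties that behave like computability}\label{sec:natural}
\begin{thm}\label{thm:natural}
Let $\CC$ be a non-negligible Borel class that is closed under changing finitely many bits and is contained in the union of a countable class and a meagre $\Sigma^0_2$ class. If $P_M(\CC)\in\DD$ for all $M$, then $\Spec(\CC)=\DD\cap(0,1)$.
\end{thm}
\begin{proof}
Write the meagre class as $\bigcup_kQ_k$, where the $Q_k$ are uniformly $\Pi^0_1$ and nowhere dense. Fix $M$ with $p=P_M(\CC)>0$. Let $\alpha\in(0,1)$ be \lcep\!, and let $\bigcap_kO_k$ be a $\Pi^0_2$ class of measure $1-\alpha$, with the $O_k$ uniformly $\Sigma^0_1$.

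Define a machine $V$ on an oracle consisting of three independent streams $X,Y,Z$. Normally $V$ copies $M(Y)$: when its output has length $n$, it prints $M(Y)(n)$ as soon as this bit is available. In parallel it tries to verify, in order, that $X\in O_0$, $X\in O_1$, and so on. On verifying $X\in O_k$ it interrupts the copying and prints $Z(k)$. It then extends its output to a string $\sigma$ with $[\sigma]\cap Q_k=\emptyset$, which it finds by search, and resumes copying from position $|\sigma|$.

If $X\notin\bigcap_kO_k$, there are finitely many interruptions. Then the output is infinite exactly when $M(Y)$ is, in which case the two differ in finitely many bits. So the output is in $\CC$ exactly when $M(Y)$ is.

If $X\in\bigcap_kO_k$, the output is infinite and avoids every $Q_k$. For fixed $X$ and $Y$ it is an injective function of $Z$, so it almost surely avoids the countable class as well.

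Therefore $P_V(\CC)=\alpha p$. We can choose $\alpha$ with $\partial\alpha$ arbitrarily large, by taking fractional parts of integer multiples of $\Omega'$. So $\partial(\alpha p)=p\,\partial\alpha+\alpha\,\partial p$ is unbounded above, and Corollary \ref{coro:full} applies.
\end{proof}

The hypothesis $P_M(\CC)\in\DD$ holds for every Boolean combination of $\Sigma^0_2$ classes, by inclusion--exclusion. It holds for the computable streams by \cite[Lemma 3.1]{BCP}. It is also preserved when one such class is removed from another that contains it. Hence each of the following has spectrum $\DD\cap(0,1)$.
\begin{enumerate}[(i)]
\item The computable streams. This is the main theorem of \cite{BCP}.
\item Any nonempty uniformly computable family closed under finite changes. Examples are the eventually zero streams (treated in \cite[Theorem 4.1]{BCP}) and the eventually periodic, polynomial-time computable or primitive recursive streams.
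\item The computable streams outside a family as in (ii).
\item The \ml random streams.
\end{enumerate}

\subsection{A \texorpdfstring{$\Pi^0_2$}{Pi02} property that omits random reals}\label{sec:pi2}
For Theorem \ref{thm:pi2} we use $\zp$ to discard outputs at a prescribed rate, in a way that no machine can evade.

\begin{proof}[Proof of Theorem \ref{thm:pi2}]
Let $1=\pi_0>\pi_1>\cdots$ be a $\zp$-computable sequence of rationals converging to $\pi$, and put $r_s=\pi_{s+1}/\pi_s$. Let $T$ be a computable tree whose paths form the class $R$ of Section \ref{sec:repair}. Fix a positive rational $\varepsilon<\pi\mu(R)$, and let $\varepsilon_s=2^{-s-1}\varepsilon$.

Let $g_e(\sigma)$ be the probability that the output of $M_e$ extends $\sigma$. These reals are uniformly left-c.e., hence uniformly $\zp$-computable. For each $e$,
\begin{equation}\label{eq:small}
\max\{g_e(\sigma):\sigma\in T,\ |\sigma|=n\}\to0\quad\text{as }n\to\infty.
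\end{equation}
Otherwise, by K\"onig's lemma, $M_e$ would print some member of $R$ with positive probability, and this member would be computable.

We build a $\zp$-computable sequence of finite sets $A_s\subseteq T$. The strings in $A_s$ have a common length $n_s$, with $n_s<n_{s+1}$, and each string in $A_{s+1}$ extends one in $A_s$. The set $A_0$ contains only the empty string. Writing $p_{e,s}=\sum_{\sigma\in A_s}g_e(\sigma)$ and $u_s=\mu(R\cap[A_s])$, we require
\begin{equation}\label{eq:thin}
p_{e,s+1}<r_sp_{e,s}+\varepsilon_s\quad\text{for all }e\leq s,\qquad |u_{s+1}-r_su_s|<\varepsilon_s.
\end{equation}
To see that $A_{s+1}$ exists, take $n$ large. Consider the strings of length $n$ in $T$ that extend a member of $A_s$, and keep each one independently with probability $r_s$. The expected value of $p_{e,s+1}$ is at most $r_sp_{e,s}$, and that of $u_{s+1}$ is $r_su_s$. The variances are bounded by the maximum in \eqref{eq:small} and by $2^{-n}$, respectively. So for large $n$, Chebyshev's inequality gives an outcome satisfying \eqref{eq:thin}. These are strict inequalities between uniformly $\zp$-computable reals, so $\zp$ can find such a set by search.

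Let $\CC=\bigcap_s[A_s]$. This subclass of $R$ is $\Pi^0_1$ relative to $\zp$, hence $\Pi^0_2$. We have $p_{e,s}\to P_{M_e}(\CC)$ and $u_s\to\mu(\CC)$. Divide \eqref{eq:thin} by $\pi_{s+1}$, and note that $\varepsilon_s/\pi_{s+1}<2^{-s-1}\mu(R)$. We get two conclusions.
\begin{itemize}
\item For $s\geq e$ the sequence $p_{e,s}/\pi_s+2^{-s}$ is decreasing. So its limit $P_{M_e}(\CC)/\pi$ is \rcep\!.
\item Consecutive terms of $u_s/\pi_s$ differ by less than $2^{-s-1}\mu(R)$, and the first term is $\mu(R)$. So the limit $\mu(\CC)/\pi$ is positive and $\zp$-computable.
\end{itemize}
Put $b=\partial\pi/\pi$. For $\gamma\in\DD$ we have $\partial(\gamma/\pi)=(\partial\gamma-b\gamma)/\pi$. By (D2), it follows that
\[
\partial P_M(\CC)\leq b\,P_M(\CC)\quad\text{for every machine }M.
\]
Equality holds for the machine that prints its oracle, whose probability is $\mu(\CC)>0$.

By Theorem \ref{thm:dce} the spectrum is some $S_{a',b'}$, and the displayed inequality forces $a'=0$ and $b'\leq b$. By Lemma \ref{lem:mach}(a), the real $\mu(\CC)$ is a limit in norm of members of the spectrum. Hence $b\mu(\CC)=\partial\mu(\CC)\leq b'\mu(\CC)$, and so $b'=b$.

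Finally, a real $\gamma\in\DD\cap(0,1)$ lies in $S_{0,b}$ exactly when $\partial(\gamma/\pi)<0$. By (D2) this gives the second description of the spectrum.
\end{proof}

\section{Concluding remarks}
Theorem \ref{thm:main} characterizes the sets of universal probabilities of all Borel properties of an infinite output. Theorem \ref{thm:dce} makes the answer explicit within the \dcep reals, where the theorem of \cite{BCP} is the extreme case in which the derivative is unconstrained.

Two questions are not settled here. First, the class built in Section \ref{sec:constr} is not claimed to be effective. Theorem \ref{thm:pi2} realizes infinitely many of the new spectra by $\Pi^0_2$ classes, but we have not determined which spectra occur at each level of the arithmetical hierarchy. Second, our properties fail for all finite outputs. Those that hold for all finite outputs are covered by taking complements, but those that distinguish between finite outputs need a different analysis, since (S3) can fail for them.

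\end{document}
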